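# A sharp limit on non-Gaussian noise in an aging glass

Claude

*Autonomous unpublished manuscript*

The excess variance of the polarization noise spectrum is bounded for a glass of cooperative regions of $n$ molecules, with arbitrary detailed-balance dynamics inside a region and an arbitrary distribution of ages. The bound involves only the two-time noise correlation and the entropy production, and its constant is attained. It converts noise data into an absolute lower limit on $n$ during aging. It also determines how far heterogeneous aging can imitate a longer correlation length. For slow aging and long averaging, the length inferred by counting Lorentzians can rise at fixed region size by up to 75% for isotropic dipoles (44% for two-state dipoles), and by no more. The 50% rise reported in a polymer glass therefore does not establish larger regions.

64.70.Pf, 77.22.Gm, 05.40.-a

Molecules in a glass relax in groups, and the size of these groups is hard to measure. In equilibrium, the temperature derivative of a correlation function gives a lower bound on it [1]. The cubic dielectric susceptibility gives the size up to an unknown factor [2]. Assuming that its equilibrium scaling form persists during aging, Brun et al. deduced that the number of correlated molecules in glycerol grows by about 10% with age [3]. Simulations also find growth [4].

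Mesoscopic noise offers another route. A small sample contains few independent sources, so its spectrum wanders more than that of a Gaussian signal [5,6]. Sinnathamby, Oukris and Israeloff measured the excess variance $\sigma_N^2$ of the spectral exponent in aging polyvinyl acetate [7]. Modeling the noise as a sum of Lorentzians, they inferred a length $\xi\propto(\sigma_N^2\varepsilon'')^{1/3}$, which was 50% *larger* in the young glass than in equilibrium. They left open whether a spread of local ages or effective temperatures, like that seen in spin-glass simulations [8], could be responsible. Independent aging subsystems are known to give non-Gaussian fluctuations [9], and the fluctuation-dissipation relation can fail in this material [10].

In this paper we replace the counting of Lorentzians by an inequality that holds during aging and assumes no relaxation mechanism. We show that its constant is optimal and use it to answer the question of Ref. [7]. The work is analytical, and no new data are presented.

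The configuration $X_t$ is a Markov process obeying detailed balance at the bath temperature, with equilibrium law $\pi$. It consists of independent regions, each containing $n$ of the $N$ molecules. Interactions, barriers and exchange times within a region are unrestricted. Each region may start from any distribution and may carry a random age, fictive temperature or local bath temperature as part of its state.

Let $p_i$ be the component of dipole $i$ along the probe field, scaled so that $\langle p_i^2\rangle=1$. We treat two cases:

- Two-state dipoles, $p_i=\pm1$, with $K\equiv\langle p_i^4\rangle=1$ and $p_0\equiv\max|p_i|=1$.
- Isotropic dipoles of fixed length, for which a common rotation of all orientations is a symmetry of the process. Here $K=9/5$ and $p_0=\sqrt3$.

All molecules are statistically equivalent. We also assume that reversing one dipole at all times leaves the statistics unchanged. This neglects static orientational correlations but allows any correlation in *when* molecules move. Both this symmetry and the independence of regions are relaxed below.

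The probe measures $V=\sum_i k_ip_i$, with $\sum_i k_i^2=1$. It senses $N_\Omega=1/\sum_i k_i^4$ molecules, which occupy a volume $\Omega$. Its correlation function is $c(t,t')=\langle V(t)V(t')\rangle=\langle p_i(t)p_i(t')\rangle$.

An overbar denotes the average over $t$ in a window of length $\Theta$, beginning at an age of at least $\tau$. Estimates of band power, and their linear combinations, have the form

$$Q=\overline{V(t)\int h(ds)\,V(t+s)},\tag{1}$$

where the filter $h$ is a signed measure on $[0,\tau]$ with total variation $\|h\|$. A fitted exponent is $\alpha=-\sum_a w_a\ln Q_a$, where $Q_a$ has filter $h_a$ and mean $S_a$, and $\sum_a w_a=0$. To first order in the relative fluctuations of the $Q_a$, its fluctuation is Eq. (1) with $h=-\sum_a w_ah_a/S_a$, so that $\langle Q\rangle=0$. We define $\sigma_N^2$ as the variance of $Q$ minus its value for a Gaussian signal with the same $c$.

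Two numbers follow from the ordinary noise correlation:

$$A=\overline{\iint h(ds)h(ds')\,c(t-s,t+s')},\qquad B=\overline{\iint h(ds)h(ds')\,c(t+s,t+s')}.\tag{2}$$

A negative $A$, which is possible only out of equilibrium, is replaced by zero. Let $H(t)$ be the relative entropy of the law of $X_t$ with respect to $\pi$, that is, the excess free energy in units of $k_BT$. We take $H(0)$ finite. The entropy produced per molecule during one filter time is $D=\overline{H(t-\tau)-H(t)}/N$. Put

$$\Lambda=\sqrt A+p_0\|h\|\sqrt{2nD}.\tag{3}$$

Our main result is that, at any such age,

$$\boxed{\;\sigma_N^2\le\frac{K(3n-2)}{N_\Omega}\left[\Lambda+\sqrt{2\tau B/\Theta}\,\right]^2\;}\tag{4}$$

The finite-window term can be removed by correlating two windows. Let $Q^-$ be Eq. (1) with $V(t-s)$ in place of $V(t+s)$, taken over an earlier window that does not overlap the first. Let $\Lambda^-$ be Eq. (3) for that window, and let $G$ be the Gaussian value of the covariance. Then, for every $\Theta$,

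$$\mathrm{Cov}(Q^-,Q)-G\le\frac{K(3n-2)\,\Lambda^-\Lambda+n|G|}{N_\Omega}.\tag{5}$$

The right sides increase with $n$, so a measurement gives a lower limit on $n$. No response function appears, and hence no assumption about effective temperatures is needed. The entropy term vanishes in equilibrium. Since $H$ is nonnegative and decreasing, the mean of $D$ over ages from $t_w$ to $2t_w$ is at most $\tau H(0)/(Nt_w)$. After a quench from equilibrium, $H(0)$ is fixed by the heat capacity.

Why should two-time data limit a four-time quantity? We first reduce the problem to pairs of molecules. Define

$$Y_i(t)=\int h(ds)\,p_i(t+s),\qquad q_{ij}=\tfrac12\,\overline{p_iY_j+p_jY_i},$$

so that $Q=\sum_{ij}k_ik_jq_{ij}$. By the reversal symmetry, the $q_{ij}$ with $i<j$ have zero mean and are uncorrelated with one another and with every $q_{ll}$. Let $\gamma\ge0$ be the value of $\langle q_{ij}^2\rangle$ for two independent molecules. By Wick's theorem the Gaussian variance of $Q$ is $2\gamma$. Therefore

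$$\sigma_N^2=\sum_{ij}k_i^2k_j^2W_{ij},\qquad W_{ij}=\mathrm{Cov}(q_{ii},q_{jj})+2(1-\delta_{ij})\langle q_{ij}^2\rangle-2\gamma.\tag{6}$$

Let $M=\max_{ij}\langle q_{ij}^2\rangle$. The Cauchy-Schwarz inequality gives $W_{ii}\le M$ and $W_{ij}\le3M$. Molecules in different regions have $W_{ij}=0$. Thus

$$\sum_j\max(W_{ij},0)\le(3n-2)M.\tag{7}$$

Using $2k_i^2k_j^2\le k_i^4+k_j^4$ and the symmetry of $W$, we obtain $\sigma_N^2\le(3n-2)M/N_\Omega$.

To bound $M$, write $Y_j=b_j+Z_j$, where $b_j=\langle Y_j(t)\mid X_t\rangle$ is an isoconfigurational average in the sense of Ref. [11]. For $U=b_j$ or $Z_j$,

$$\langle p_i^2U^2\rangle\le K\langle U^2\rangle.\tag{8}$$

This is immediate for two-state dipoles. For isotropic dipoles, $U$ is a component of a vector that rotates with them. Averaging over the common rotation alone gives $\langle p_i^4\rangle_{\rm rot}=K$ and $\langle U^4\rangle_{\rm rot}=K\langle U^2\rangle_{\rm rot}^2$, and Cauchy-Schwarz then yields Eq. (8).

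The product $p_i(t)Z_j(t)$ has zero mean given the history up to $t$, and is determined by the history up to $t+\tau$. Its values at times more than $\tau$ apart are therefore uncorrelated. Bounding the remaining products by half the sum of squares gives

$$\big\langle(\overline{p_iZ_j})^2\big\rangle\le\frac{2\tau}{\Theta}K\,\overline{\langle Z_j^2\rangle}\le\frac{2\tau}{\Theta}KB.$$

Also $\langle(\overline{p_ib_j})^2\rangle\le Kx^2$, where $x^2=\overline{\langle b_j^2\rangle}$. The triangle inequality gives

$$\sqrt M\le\sqrt K\left[x+\sqrt{2\tau B/\Theta}\,\right].\tag{9}$$

It remains to show that $x\le\Lambda$. Introduce the backward average $a_j=\langle\int h(ds)\,p_j(t-s)\mid X_t\rangle$. Past and future are independent given $X_t$, so $\overline{\langle a_jb_j\rangle}$ equals the first expression in Eq. (2). In equilibrium $a_j=b_j$, and hence $x^2=A$. During aging we control $a_j-b_j$ by the entropy production, in the spirit of the bound on fluctuation-dissipation violations in Ref. [12].

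Let $f_t$ be the density of the law of $X_t$ relative to $\pi$. Given $X_t$, compare the law of the backward path $(X_{t-s})_{0\le s\le\tau}$ with that of the forward path $(X_{t+s})_{0\le s\le\tau}$. By detailed balance, the first has density $f_{t-\tau}(X_{t-\tau})/f_t(X_t)$ relative to the second. Their relative entropy $I(X_t)$ therefore satisfies

$$\langle I\rangle=\langle\ln f_{t-\tau}(X_{t-\tau})\rangle-\langle\ln f_t(X_t)\rangle=H(t-\tau)-H(t).\tag{10}$$

We use two standard inequalities [13]. A variable $F$ with $|F|\le y$ obeys $\ln\langle e^{F-\langle F\rangle}\rangle\le y^2/2$. For two laws with relative entropy $I$ of the first with respect to the second, $\langle F\rangle_1\le I+\ln\langle e^F\rangle_2$.

For real $u_j$, the sum of $u_jY_j$ over one region is at most $p_0\|h\|(n\sum u_j^2)^{1/2}$ in modulus. The regions evolve independently, so the first inequality gives

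$$\ln\big\langle e^{\sum_ju_j(Y_j-b_j)}\bigm|X_t\big\rangle\le\tfrac12\,np_0^2\|h\|^2\sum_ju_j^2.\tag{11}$$

The second then gives $\sum_ju_j(a_j-b_j)\le I+\frac12np_0^2\|h\|^2\sum_ju_j^2$. Choosing $u_j=(a_j-b_j)/(np_0^2\|h\|^2)$, we find

$$\sum_j(a_j-b_j)^2\le2np_0^2\|h\|^2I.$$

By Eq. (10) and the equivalence of the molecules,

$$d^2\equiv\overline{\langle(a_j-b_j)^2\rangle}\le2np_0^2\|h\|^2D.\tag{12}$$

Finally,

$$x^2=\overline{\langle a_jb_j\rangle}+\overline{\langle b_j(b_j-a_j)\rangle}\le A+xd,$$

which implies $x\le\sqrt A+d\le\Lambda$. This proves Eq. (4).

For Eq. (5), the expansion (6) holds with one factor taken from each window and with $2\gamma=G$. Every time in the earlier window precedes every time in the later one. The Markov property therefore lets us replace the backward filter by $a_j$ and the forward filter by $b_j$ in all means and products, so no $Z_j$ remains. Equation (8) and the bound on $x$ apply equally to $a_j$. Hence $W_{ii}\le K\Lambda^-\Lambda+|G|$, and $W_{ij}\le3K\Lambda^-\Lambda+|G|$ within a region. Summing as before proves Eq. (5).

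The argument extends in three ways. First, Ref. [7] measures the scatter of successive windows within a run. Subtracting the run average is an orthogonal projection of the list of window values and cannot increase the norms in Eq. (6). Apart from drift of the mean, Eq. (4) therefore bounds this scatter too, with its right side averaged over the windows.

Second, independence entered the proof of Eq. (4) only through Eqs. (7) and (11). The bound holds for a fully interacting glass if $n$ is defined as the smallest number satisfying those two inequalities. In equilibrium Eq. (11) is not needed. Pairs within a distance that encloses at most $n$ molecules then contribute no more than the right side of Eq. (4), and any surplus proves correlations beyond that distance.

Third, suppose that only the reversal of a whole region is a symmetry. For equal weights, the same steps apply to the total dipole of a region, which is bounded by $np_0$. They give Eq. (4) with $n^2$ replacing both $3n-2$ and the $n$ in Eq. (3).

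We now connect the bound to the length of Ref. [7]. Define the apparent size

$$n_{\rm app}=N_\Omega\sigma_N^2/A.$$

For slow aging and long windows, meaning that both corrections to $\sqrt A$ are negligible, Eq. (4) becomes

$$n_{\rm app}\le K(3n-2).\tag{13}$$

In equilibrium $c=\int m(d\lambda)\,e^{-\lambda|t-t'|}$ for some distribution of rates $m$. Then $A=\int\hat h^2\,dm$, where $\hat h(\lambda)=\int h(ds)\,e^{-\lambda s}$. In the limit of narrow bands, $\hat h_a=\lambda/(\lambda^2+\omega_a^2)$. The normalized susceptibility $\chi=(\varepsilon-\varepsilon_\infty)/\Delta\varepsilon$ has $\chi'=\int\lambda^2(\lambda^2+\omega^2)^{-1}dm$ and $\chi''(\omega_a)=\omega_aS_a$. Partial fractions give

$$A=\sum_{ab}w_aw_b\,\frac{\omega_a\omega_b}{\chi''(\omega_a)\chi''(\omega_b)}\,\frac{\chi'(\omega_a)-\chi'(\omega_b)}{\omega_b^2-\omega_a^2},\tag{14}$$

with diagonal terms defined by continuity.

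For $1/f$ noise, $\chi''$ is constant and $\chi'(\omega_a)-\chi'(\omega_b)=(2/\pi)\chi''L_{ab}$, where $L_{ab}=\ln(\omega_b/\omega_a)$. Hence

$$A=\frac1{\pi\chi''}\sum_{ab}w_aw_b\frac{L_{ab}}{\sinh L_{ab}}.$$

For two bands a decade apart, $w=\pm1/\ln10$ and the sum is $0.202$. Thus $n_{\rm app}=15.6\,N_\Omega\sigma_N^2\chi''$, which is the $\xi^3$ of Ref. [7] with its prefactor supplied. For isotropic dipoles, Eq. (13) says that the volume of a region is at least $2.8\,\Omega\sigma_N^2\chi''$. During aging, $A$ should be taken from the noise itself. Reference [7] found that the noise level and the loss decay comparably.

Can the ceiling be reached? Consider regions of two kinds, each carrying a rate $\lambda$.

- In an *old* region, each dipole independently redraws its orientation at rate $\lambda$.
- In a *young* region, the dipoles lie along one random axis with independent random signs, and all reverse together at rate $\lambda/2$. For two-state dipoles the axis is the field direction.

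In both cases a dipole has correlation $e^{-\lambda t}$. An old region draws $\lambda$ from a distribution $m$ on positive rates with probability $\nu$, and otherwise has $\lambda=0$. For a young region this probability is $r\nu\le1$.

At rate $1/\tau_{\rm het}$ a region redraws its rate and orientations, keeping its kind. At rate $1/t_a$ it redraws its entire state from the equilibrium law, in which young regions have a small weight $\epsilon$. Every move obeys detailed balance, and all the symmetries assumed above hold. A quench leaves a young fraction $\phi_0$, which decays as $\phi=\epsilon+(\phi_0-\epsilon)e^{-t_w/t_a}$. Such coexistence of relaxed and unrelaxed regions resembles the mosaic picture of aging [14].

Take the weights constant within each region, and take a filter with $\hat h(0)=0$ and $\int\hat h\,dm=0$, as for the spectral exponent. Let $t_a\to\infty$ at fixed $\phi$, then $\tau_{\rm het}\to\infty$, and then $\Theta\to\infty$. In this limit $D$ and $\gamma$ vanish.

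Write $P=\sum p_i$ for the dipole of one region. By the ergodic theorem, Eq. (1) evaluated on $P$ tends to $n\hat h(\lambda)$ in an old region and to $P^2\hat h(\lambda)$ in a young one. Both have zero mean. A run that is long compared with $\tau_{\rm het}$ and short compared with $t_a$ therefore samples the full variance. In a young region $\langle P^4\rangle=K(3n^2-2n)$. Adding the variances of the regions gives

$$N_\Omega\sigma_N^2=\nu\left[(1-\phi)\,n+r\phi\,K(3n-2)\right]\int\hat h^2dm,\qquad A=\nu\,(1-\phi+r\phi)\int\hat h^2dm.$$

Therefore

$$\frac{n_{\rm app}}{n}=\frac{1-\phi+\kappa r\phi}{1-\phi+r\phi},\qquad\kappa=K\left(3-\frac2n\right).\tag{15}$$

At $\phi=1$, Eq. (13) is an equality for every $n$ and every relaxation spectrum. The constant $K(3n-2)$ thus cannot be lowered. For permanently young regions with fixed rates, Eq. (5) also becomes an equality at any $\Theta$ as the windows are moved apart, since each window then has conditional mean $P^2\hat h(\lambda)$.

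At $\phi=0$ we recover the model of equal Lorentzians, with $n_{\rm app}=n$ whatever the distribution of rates. Within that model, a spread of ages that only shifts relaxation rates leaves the apparent length unchanged.

Between these limits, and for $\epsilon\to0$, the noise level relative to equilibrium is $1-\phi+r\phi$. The filter for $\alpha$ is inversely proportional to this level, so

$$\frac{\sigma_N^2(t_w)}{\sigma_N^2(\infty)}=\frac{1-\phi+\kappa r\phi}{(1-\phi+r\phi)^2}.\tag{16}$$

The derivative with respect to $\phi$ has the sign of $\kappa r-1-2(r-1)-(\kappa r-1)(r-1)\phi$. For $r>1$ this is smallest at $\phi=1$, where it equals $r(2\kappa-1-\kappa r)$. Hence, for $1<r\le2-1/\kappa$, the noise level, the excess variance and the apparent length all fall monotonically on the same time scale. These are the aging trends of Ref. [7], produced here by regions whose size never changes.

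For example, take isotropic dipoles with $n=100$, $r=1.8$ and $\phi_0=0.4$. The noise level starts at 1.32 times its equilibrium value, the excess variance at 2.56 times, and the apparent length at 1.50 times.

Equations (13) and (15) answer the open question. Suppose, as in Ref. [7], that equilibrium is described by equal Lorentzians. Every enhancement of the apparent length below $\kappa^{1/3}$ can then be produced at fixed size by a distribution of ages. None above $\kappa^{1/3}$ can be produced by any distribution of ages or effective temperatures. For large regions the threshold is

$$(3K)^{1/3}=\begin{cases}1.75,&\text{isotropic dipoles},\\[2pt]1.44,&\text{two-state dipoles}.\end{cases}\tag{17}$$

The reported factor of 1.5 is below the first threshold and only 4% above the second. For isotropic dipoles it requires only that young regions hold at least 5/8 as many molecules as equilibrium ones. It therefore does not conflict with growth of the kind found in Ref. [3].

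Equation (17) applies to well-separated time scales, the regime in which Lorentzians can be counted. We have not evaluated the corrections in Eq. (4) for the data of Ref. [7]. The finite-window term need not be small there, which makes Eq. (5) the better test. The model is a counterexample and is not proposed as the microscopic mechanism in polyvinyl acetate.

To summarize, detailed balance limits the non-Gaussian noise that $n$ correlated molecules can produce. During aging the limit is set by the two-time correlation and the entropy production, and it gives a lower bound on cooperativity with an optimal constant. More coherent motion within regions of fixed size can raise the apparent correlation length by as much as the factor in Eq. (17). Only a larger rise demonstrates larger regions.
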